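\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title[Paths and cycles with few colour changes]{A short proof of the Ramsey bounds for paths and cycles with few colour changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Clemens, Hamann, Skokan and Taraz recently studied the least order $R_q^k(G)$ of a complete graph in which every $q$-edge-colouring has a copy of $G$ with at most $k$ colour changes. They proved that $R_3^1(P_n)=\frac{3n}{2}+O(1)$, and that $R_3^2(C_n)=\frac{3n}{2}+o(n)$ for even $n$. Their proofs rest on the three-colour Ramsey number of even cycles and on Pokrovskiy's partition into three monochromatic paths. We give shorter proofs which use neither result. For paths the argument is elementary and gives the exact value $R_3^1(P_n)=\lfloor\frac{3n}{2}\rfloor-1$ for every $n\geq2$. The result for cycles follows from the one for paths by a short regularity argument.
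\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, the \textit{Ramsey number} $R_q(G)$ is the least $N$ for which a monochromatic copy of $G$ appears in every $q$-edge-colouring of $K_N$. Gerencs\'er and Gy\'arf\'as~\cite{GG} showed that $R_2(P_n)=\lfloor\frac{3n}{2}\rfloor-1$. Three colours are much harder. For large $n$, the value of $R_3(P_n)$ was found by Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS}, and for large even $n$, Benevides and Skokan~\cite{BS} proved that $R_3(C_n)=2n$. Both proofs combine the regularity lemma with a stability analysis.

Longer paths can be found if the colour may change along the way. The first result of this kind is a footnote in~\cite{GG}; see also~\cite{Gy83}.

\begin{proposition}[Gerencs\'er, Gy\'arf\'as~\cite{GG}]\label{prop:GG}
Every $2$-edge-coloured complete graph has a Hamilton path in which the edges of each colour are consecutive.
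\end{proposition}

This observation started the study of partitions into monochromatic paths. Pokrovskiy~\cite{Pok} proved that three paths suffice for three colours, while Liu and Wu~\cite{LW} recently showed that four need not suffice for four colours. Allen, B\"ottcher, Clemens, Hamann, Skokan and Taraz~\cite{ABCHST} took Proposition~\ref{prop:GG} in another direction.

\begin{definition}[Ramsey numbers with colour changes~\cite{ABCHST}]
A \textup{colour change} of an edge-coloured graph is a vertex at which two edges of different colours meet. We write $R_q^k(G)$ for the least $N$ such that, however the edges of $K_N$ are coloured with $q$ colours, some copy of $G$ has at most $k$ colour changes.
\end{definition}

The first main theorem of~\cite{ABCHST} states that $\lfloor\frac{3n}{2}\rfloor-1\leq R_3^1(P_n)\leq3\lceil\frac n2\rceil+2$ for large $n$, with the upper bound improving to $\frac{3n}{2}$ when $4\mid n$. We prove it in the following exact form.

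\begin{theorem}\label{thm:path}
For every $n\geq2$, we have $R_3^1(P_n)=\lfloor\frac{3n}{2}\rfloor-1$.
\end{theorem}

From this we deduce the second main theorem of~\cite{ABCHST}.

\begin{theorem}[Allen et al.~\cite{ABCHST}]\label{thm:cycle}
For even $n\to\infty$, we have $R_3^2(C_n)=\left(\frac32+o(1)\right)n$.
\end{theorem}

In~\cite{ABCHST}, each upper bound starts from two long monochromatic cycles supplied by the Benevides--Skokan theorem. This leads to a special four-part colouring, whose parts are handled with Pokrovskiy's three-path theorem. Our main new step is Lemma~\ref{lem:key}, a short exchange argument which lets us start from a depth-first search instead. In the special colouring, Proposition~\ref{prop:GG} turns out to be enough. Thus Theorem~\ref{thm:path} depends only on that proposition and on one elementary theorem about two-coloured bipartite graphs, which is also used in~\cite{ABCHST}. For cycles, no second analysis of colourings is needed. The regularity lemma, which enters both proofs of~\cite{ABCHST} through~\cite{BS}, is used here only to pass from paths to cycles.

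\bigskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the tools. In Section~\ref{sec:lower} we recall the construction of~\cite{ABCHST}, which gives both lower bounds. The upper bounds are proved in Sections~\ref{sec:path} and~\ref{sec:cycle}, and Section~\ref{sec:remarks} discusses what remains open.

\bigskip\noindent\textbf{Notation.}
The colours are red, blue and green. We put $[n]=\{1,\ldots,n\}$ and write $E(A,B)$ for the set of edges between disjoint sets $A$ and $B$. A path is a sequence of distinct vertices, $|P|$ is the number of vertices of $P$, and $P\circ Q$ denotes concatenation. Paths with at most one vertex, including the empty path, count as having every colour. As in~\cite{ABCHST}, a path is \textit{good} if it has at most one colour change, and a cycle is \textit{good} if it has at most two.

\section{Preliminaries}\label{sec:prelim}

We begin with the depth-first search lemma of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS} and of Pokrovskiy~\cite{Pok}.

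\begin{lemma}\label{lem:dfs}
The vertices of an edge-coloured complete graph can be partitioned into a red path $P$ and two sets $A,B$ of equal size such that $E(A,B)$ has no red edge.
\end{lemma}

\begin{proof}
Start with all vertices in $B$. If $P$ is empty, move any vertex of $B$ to $P$. Otherwise, append to $P$ a red neighbour in $B$ of its last vertex or, if there is none, move that last vertex to $A$. No step creates a red edge in $E(A,B)$, and each step lowers $|B|-|A|$ by one. Stop when $|A|=|B|$.
\end{proof}

The edges between $A$ and $B$ have only two colours. One type of two-colouring needs separate treatment.

\begin{definition}[Split pairs and links]\label{def:split}
A pair $(A,B)$ of disjoint vertex sets is \textup{split} in blue and green if there are partitions $A=X\cup Y$ and $B=Z\cup W$ into non-empty \textup{parts} such that
\[
E(X,Z)\cup E(Y,W)\text{ is blue}\qquad\text{and}\qquad E(X,W)\cup E(Y,Z)\text{ is green}.
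\]
Its \textup{blue blocks} are $X\cup Z$ and $Y\cup W$, and its \textup{green blocks} are $X\cup W$ and $Y\cup Z$. A \textup{link} is a blue path joining the two blue blocks, or a green path joining the two green blocks, with no inner vertex in $A\cup B$. The same terms apply to any other two colours.
\end{definition}

Exchanging the names of $X$ and $Y$, or of $Z$ and $W$, only exchanges the roles of blue and green. The next result is Pokrovskiy's sharpening of a theorem of Gy\'arf\'as and Lehel~\cite{Gy83,GL}. A short proof was given by Stein~\cite{Stein}.

\begin{theorem}[Theorem 1.8 in~\cite{Pok}]\label{thm:bip}
Let $|A|=|B|$, and let every edge of the complete bipartite graph between $A$ and $B$ be blue or green. If $(A,B)$ is not split, then this graph has a good Hamilton path.
\end{theorem}

In~\cite{Pok} the conclusion is a partition into a blue path and a green path. If both are non-empty, then $|A|=|B|$ implies that they have ends on opposite sides, and joining these ends gives the form above. For split pairs, a link serves the same purpose. Links with a single edge are used in this way in~\cite{ABCHST}.

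\begin{lemma}\label{lem:link}
If a split pair $(A,B)$ has a link $L$, then some good path in the two colours of the pair consists of the inner vertices of $L$ and $2\min\{|A|,|B|\}$ vertices of $A\cup B$.
\end{lemma}

\begin{proof}
Say that $L$ is blue. By alternating inside the two blue blocks, extend $L$ at both ends to a blue path $Q$ with exactly $\min\{|X|,|Z|\}$ vertices in each of $X,Z$, and exactly $\min\{|Y|,|W|\}$ in each of $Y,W$. Then $Q$ has equally many vertices in $A$ and in $B$, so we are done if it covers $A$ or $B$. Otherwise, the uncovered vertices of $A\cup B$ lie in one green block. Among them, take a green path which has equally many vertices in $A$ and in $B$, alternates between the two sets, and covers the rest of one of them. It has an end on each side, so an edge of $E(A,B)$ attaches it to an end of $Q$.
\end{proof}

The remaining tools are needed only for cycles. Two disjoint sets $U,U'$ form an \textit{$\eps$-regular pair} if, whenever $S\subset U$ and $S'\subset U'$ satisfy $|S|\geq\eps|U|$ and $|S'|\geq\eps|U'|$, the densities of each colour in $E(S,S')$ and in $E(U,U')$ differ by at most $\eps$.

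\begin{theorem}[Szemer\'edi's regularity lemma for colourings, see~\cite{KS}]\label{thm:reg}
For every $\eps>0$ there is an $M_0$ such that every $3$-edge-coloured $K_N$ with $N\geq M_0$ contains disjoint sets $U_1,\ldots,U_M$ of a common size $\ell$, where $1/\eps\leq M\leq M_0$ and $M\ell\geq(1-\eps)N$, and all but at most $\eps M^2$ of the pairs $\{U_i,U_j\}$ are $\eps$-regular.
\end{theorem}

A \textit{fractional matching} gives non-negative weights to the edges of a graph, with sum at most $1$ at each vertex. A \textit{fractional cover} gives weights in $[0,1]$ to the vertices, with sum at least $1$ on each edge. By linear programming duality, the largest total weight of the former equals the smallest total weight of the latter. We also use Hoeffding's inequality~\cite{Hoe}: a sum of $t$ independent $[0,1]$-valued random variables exceeds its mean by at least $\lambda>0$ with probability at most $e^{-2\lambda^2/t}$.

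\section{The Lower Bound Construction}\label{sec:lower}

Following~\cite{Pok}, call a colouring of $K_N$ \textit{$4$-partite} if the vertices can be partitioned into four non-empty parts so that any two parts are joined in a single colour, and each part is joined to the other three in three different colours. The following example is taken from~\cite{ABCHST}.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:path} and~\ref{thm:cycle}]
A good cycle has a good spanning path, so it is enough to consider paths. The bound is trivial for $n\leq3$, so let $k=\lfloor\frac n2\rfloor\geq2$. Take a $4$-partite colouring with parts $X,Y,Z$ of size $k-1$ and a part $W$ of size $n-2k+1$. Inside each of $X,Y,Z$, use the colour which joins that part to $W$. Inside $W$, use any colour. There are $n+k-2=\lfloor\frac{3n}{2}\rfloor-2$ vertices.

Suppose that there is a good path on $n$ vertices. It misses only $k-2$ vertices, so it meets each of $X,Y,Z$. It is also the union of two monochromatic paths with a common vertex, and each of these meets at most two parts. Hence it avoids $W$, and we may assume that one of the two paths meets exactly $X$ and $Y$, and the other exactly $X$ and $Z$. Neither can use an edge inside a part. So the whole path alternates between $X$ and $Y\cup Z$, and has at most $2|X|+1<n$ vertices, a contradiction.
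\end{proof}

\section{Proof of the Upper Bound for Paths}\label{sec:path}

Fix a $3$-edge-colouring of $K_N$, and call a path \textit{long} if it has more than $2N/3$ vertices. We will show that there is always a long good path. The first lemma is the core of the proof. As in the usual proof of Proposition~\ref{prop:GG}, we try to insert a vertex next to a colour change. When this fails, we obtain three good paths which cover every vertex at least twice.

\begin{lemma}\label{lem:key}
If the vertices of $K_N$ can be partitioned into a red path $P$ and a good path $H$ without red edges, then there is a long good path.
\end{lemma}

\begin{proof}
Choose such a partition with $|H|$ maximum. We may assume that both paths are non-empty. Let $v$ be the last vertex of $P$, and write $H=(h_1,\ldots,h_t)$, where $(h_1,\ldots,h_i)$ is green and $(h_i,\ldots,h_t)$ is blue. If $vh_i$ is red, then the paths
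\[
H,\qquad P\circ(h_i,\ldots,h_t),\qquad P\circ(h_i,\ldots,h_1)
\]
are good. Otherwise, we may assume by symmetry that $vh_i$ is green. Then $i<t$, or else we could move $v$ to the end of $H$. Moreover, both $vh_{i+1}$ and $h_1h_{i+1}$ are red, or else we could remove $v$ from $P$ and replace $H$ by
\[
(h_1,\ldots,h_i,v,h_{i+1},\ldots,h_t)\qquad\text{or}\qquad(v,h_i,\ldots,h_1,h_{i+1},\ldots,h_t),
\]
respectively. Hence the paths
\[
H,\qquad P\circ(h_{i+1},\ldots,h_t),\qquad P\circ(h_{i+1},h_1,\ldots,h_i)
\]
are good. In either case, the orders of the three good paths add up to $2N+1$, so one of them is long.
\end{proof}

Next we treat $4$-partite colourings. The idea of threading monochromatic pieces through one part and then averaging comes from~\cite{ABCHST}. We use a different average, which allows us to take the pieces from Proposition~\ref{prop:GG}.

\begin{lemma}\label{lem:four}
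If the colouring is $4$-partite and every part has fewer than $N/3$ vertices, then there is a long good path.
\end{lemma}

\begin{proof}
Let the parts $V_1,\ldots,V_4$ have sizes $a_1\leq\dots\leq a_4$, and let $c_{ij}$ be the colour of $E(V_i,V_j)$. Any two parts together have more than $N/3$ vertices, and so more than any single part. For $j\in[3]$, choose a Hamilton path $Q_j$ of $V_j$. By Proposition~\ref{prop:GG}, applied with two colours merged, we can arrange that the edges of colour $c_{12}$ are consecutive on $Q_1$ and on $Q_2$, and those of colour $c_{13}$ are consecutive on $Q_3$.

Consider the six triples $(i,j,k)$ with $1\leq j<k\leq3$ and $i\in[4]\setminus\{j,k\}$. Let $F_{ijk}$ be the graph on $V_j\cup V_k$ formed by the edges of $Q_j$ of colour $c_{ij}$ and the edges of $Q_k$ of colour $c_{ik}$. Its components are paths, and at most $a_i+1$ of them contain an edge. Indeed, the number of such components is at most $2$ if $i=1$, at most $1+a_3/2\leq1+a_2$ if $i=2$, and at most $(a_j+a_k)/2\leq a_i$ if $i\geq3$.

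Any $a_i+1$ disjoint non-empty paths in $F_{ijk}$ can be joined into a good path: list those in $V_j$ first, and put a vertex of $V_i$ between each two consecutive ones. If $F_{ijk}$ has at most $a_i$ components, cut them into exactly $a_i+1$ paths, which is possible as $a_j+a_k>a_i$. The resulting good path covers three whole parts, so it is long. We may therefore assume, for each triple, that we can select $a_i+1$ components including all those with an edge. This gives a good path on
\[
2a_i+1+|E(F_{ijk})|
\]
vertices. Add up these numbers, counting the three triples with $i\leq3$ twice and the three with $i=4$ once. Each of the $N-a_4-3$ edges of $Q_1,Q_2,Q_3$ is then counted exactly twice, so the nine terms have sum
\[
4(N-a_4)+6a_4+9+2(N-a_4-3)=6N+3.
\]
One of them therefore exceeds $2N/3$.
\end{proof}

We now combine these lemmas. Applying Theorem~\ref{thm:bip} to the partition from Lemma~\ref{lem:dfs}, and choosing a separating path as short as possible, are both ideas from~\cite{Pok}.

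\begin{theorem}\label{thm:long}
For every $N\geq1$, every $3$-edge-coloured $K_N$ has a good path on more than $2N/3$ vertices.
\end{theorem}

\begin{proof}
Suppose not. Take $P,A,B$ from Lemma~\ref{lem:dfs} and put $m=|A|=|B|$. By Theorem~\ref{thm:bip} and Lemma~\ref{lem:key}, the pair $(A,B)$ is split in blue and green. We name the parts as in Definition~\ref{def:split}.

\smallskip
\textbf{Case 1:} $m\leq N/3$. Then $P$ is non-empty. No end $v$ of $P$ is the only inner vertex of a link, since otherwise Lemma~\ref{lem:link} gives a good path on $A\cup B\cup\{v\}$ without red edges, and Lemma~\ref{lem:key} applies. Thus, within $A\cup B$, the blue neighbours of an end lie in one blue block, and its green neighbours lie in one green block. These two blocks miss a part, so each end of $P$ has a red neighbour in $A\cup B$.

If $m$ is even, let $P'$ be the red path obtained by adding such a neighbour at the start of $P$. If $m$ is odd, let $P'=P$. Each of $A$ and $B$ has a part with at least $\lceil m/2\rceil$ vertices outside $P'$, and by symmetry these parts are $X$ and $Z$. So there is a blue path on $2\lceil m/2\rceil$ vertices, disjoint from $P'$, with one end in $X$ and one in $Z$. These ends lie in different green blocks, so one of them is joined to the last vertex of $P'$ in red or blue. We obtain a good path on $|P|+m+1=N-m+1>2N/3$ vertices, a contradiction.

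\smallskip
\textbf{Case 2:} $m>N/3$. We now drop the condition $|A|=|B|$. Among all partitions into a red path $P$ and a pair $(A,B)$ split in blue and green with $|A|,|B|>N/3$, choose one with $|P|$ minimum. By Lemma~\ref{lem:link}, the pair has no link. In particular, $E(X,Y)\cup E(Z,W)$ is red. Also, every part has fewer than $N/3$ vertices. For if $|X|\geq N/3$, say, then alternating between $B$ and $X$, and using $Z$ before $W$, gives a good path on $\min\{2|X|+1,2|B|\}>2N/3$ vertices. By Lemma~\ref{lem:four}, it follows that $P$ is non-empty.

Suppose that an end $v$ of $P$ has no red neighbour in $B$. As there is no link, $vz$ and $vw$ have different colours for all $z\in Z$ and $w\in W$. So $v$ can be moved to $X$ or to $Y$, contrary to the minimality of $P$. Hence each end of $P$ has a red neighbour in $B$, and likewise in $A$. Thus $P$ is the interior of a red path $L$ from $A$ to $B$.

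We may assume that $|X|\geq|Y|$ and $|Z|\geq|W|$. The pair $(X\cup W,Y\cup Z)$ is split in red and blue, and its red blocks are $A$ and $B$. So $L$ is a link for this pair, and Lemma~\ref{lem:link} gives a good path which misses only
\[
\big|(|X|-|Y|)-(|Z|-|W|)\big|
\]
vertices of $K_N$. Both brackets lie in $[0,N/3)$, so this path is long, a contradiction.
\end{proof}

If $N=\lfloor\frac{3n}{2}\rfloor-1$, then $2N/3\geq n-1$. Since subpaths of good paths are good, Theorem~\ref{thm:long} completes the proof of Theorem~\ref{thm:path}.

\section{Proof of the Upper Bound for Cycles}\label{sec:cycle}

We use {\L}uczak's connected matching method~\cite{Luc}. Theorem~\ref{thm:long} does not apply directly to the reduced graph, because a few of its edges may be missing. For monochromatic matchings, ways around this difficulty were found by Buci\'c, Letzter and Sudakov~\cite{BLS} and by Letzter~\cite{Let}. Here it is enough to apply the theorem to a small random sample.

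Given a $3$-edge-coloured graph $\Gamma$, a vertex $u$ and a colour $c$, let $\Gamma_{u,c}$ be the union of the two monochromatic components containing $u$ in the colours other than $c$.

\begin{lemma}\label{lem:matching}
Let $\delta>0$, and let $\eps>0$ be sufficiently small in terms of $\delta$. If $\Gamma$ is a $3$-edge-coloured graph on $M\geq1/\eps$ vertices with at most $\eps M^2$ non-adjacent pairs, then some $\Gamma_{u,c}$ has a fractional matching of weight at least $(\frac13-\delta)M$.
\end{lemma}

\begin{proof}
Fix an integer $t\geq2/\delta$ with $3(t+1)e^{-\delta^2t/2}<\frac12$, and let $\eps\leq1/(6t^2)$. If the lemma fails, then each $\Gamma_{u,c}$ has a fractional cover $f_{u,c}\colon V(\Gamma)\to[0,1]$ of weight less than $(\frac13-\delta)M$.

Choose $u_0,\ldots,u_t\in V(\Gamma)$ independently and uniformly at random. Two of them are equal or non-adjacent with probability at most $3\eps$, so they span a $K_{t+1}$ with probability at least $\frac12$. For fixed $i$ and $c$, Hoeffding's inequality, applied conditionally on $u_i$, shows that
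\[
\sum_{j\neq i}f_{u_i,c}(u_j)<\Big(\frac13-\frac\delta2\Big)t
\]
fails with probability at most $e^{-\delta^2t/2}$. The right-hand side is at most $t/3-1$. By a union bound, some outcome therefore spans a $K_{t+1}$ on which every $f_{u_i,c}$ has total weight less than $t/3$.

By Theorem~\ref{thm:long}, this clique has a good path on at least $2t/3+1$ vertices. The path lies in some $\Gamma_{u_i,c}$ and contains at least $t/3$ disjoint edges. So $f_{u_i,c}$ has weight at least $t/3$ on the clique, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cycle}]
Fix $0<\delta<\frac1{10}$, and let $\eps\leq\delta/8$ be small enough for Lemma~\ref{lem:matching}. Let $n$ be even and sufficiently large, and let $(\frac23-4\delta)N\geq n$. As $\delta$ is arbitrary, it suffices to find a good $C_n$ in every $3$-edge-coloured $K_N$.

Apply Theorem~\ref{thm:reg}. Let $\Gamma$ be the graph on $[M]$ whose edges correspond to the $\eps$-regular pairs, and give each edge $ij$ a colour of density at least $\frac13$ in $E(U_i,U_j)$. Call $x\in U_i$ and $y\in U_j$ \textit{neighbours} if $ij\in E(\Gamma)$ and $xy$ has the colour of $ij$. Since $\frac13-\eps\geq\frac14$, regularity gives the following.
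\begin{itemize}
\item[$(*)$] If $ij\in E(\Gamma)$ and $S\subset U_j$ has size at least $\eps\ell$, then fewer than $\eps\ell$ vertices of $U_i$ have fewer than $|S|/4$ neighbours in $S$.
\end{itemize}

We first find a closed walk of length $n$ in $\Gamma$. Take $\Gamma_{u,c}$ and a fractional matching $w$ from Lemma~\ref{lem:matching}. Starting and ending at $u$, tour one of the two components and then the other, traversing each edge exactly twice. This closed walk has even length at most $M^2\leq n$ and changes colour at most twice. Replacing a step $i,j$ by $i,j,i,j$ adds two to the length and creates no colour change. If we allow this up to $\lfloor(1-2\delta)\ell\,w(ij)\rfloor$ times for each edge $ij$, then the largest length available is at least
\[
2(1-2\delta)\ell\Big(\frac13-\delta\Big)M\geq\Big(\frac23-4\delta\Big)N\geq n.
\]
Since $n$ is even, we can stop at a closed walk $(i_1,\ldots,i_n,i_1)$ of length exactly $n$. It visits each vertex at most $(1-2\delta)\ell+M\leq(1-\delta)\ell$ times.

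We now choose distinct vertices $v_s\in U_{i_s}$ greedily. By $(*)$, some $v_1\in U_{i_1}$ has at least $\ell/4$ neighbours in each of $U_{i_2}$ and $U_{i_n}$. Reserve a set $T\subset U_{i_n}$ of $\lceil\eps\ell\rceil$ of these neighbours. Call a vertex \textit{free} if it is neither reserved nor already chosen. Every $U_i$ has at least $\delta\ell/2\geq4\eps\ell$ free vertices throughout, and $v_1$ has at least $\eps\ell$ free neighbours in $U_{i_2}$. For $s=2,\ldots,n-2$, use $(*)$ to choose a free neighbour $v_s\in U_{i_s}$ of $v_{s-1}$ which itself has at least $\eps\ell$ free neighbours in $U_{i_{s+1}}$. Finally, use $(*)$ to choose a free neighbour $v_{n-1}\in U_{i_{n-1}}$ of $v_{n-2}$ with a neighbour $v_n\in T$. The cycle $(v_1,\ldots,v_n,v_1)$ has the same sequence of colours as the walk, so it is good.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Theorem~\ref{thm:path} shows that $R_3^1(P_n)=R_2(P_n)$ for every $n\geq2$, so the asymptotic agreement noticed in~\cite{ABCHST} is exact. Two questions on cycles raised there are not answered by our argument. One is the behaviour of $R_3^2(C_n)$ for odd $n$: the graph $\Gamma_{u,c}$ may be bipartite, and then it has no closed walk of odd length. The other is whether the error term in Theorem~\ref{thm:cycle} can be reduced to $O(1)$.

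\end{document}
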